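\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\rmod}[1]{\mbox{\rm mod-}#1}

\title[The relative modular object]{A short proof of the formula for the relative modular object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F: \C \to \D$ be an exact tensor functor between finite tensor categories that preserves projective objects. Shimizu proved that its left and right adjoints differ by the object $\alpha_{\D}^* \otimes F(\alpha_{\C}) \cong F(\alpha_{\C}) \otimes \alpha_{\D}^*$, where $\alpha$ denotes the modular object. We prove this directly from the definitions, using only adjunctions and the Yoneda lemma for projective objects. The argument needs no coends, Deligne products, module categories, Nakayama functors or Radford formula. The base field is arbitrary, and the unit objects need not be simple.
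\end{abstract}

\maketitle

\section{Introduction}

For an extension $A/B$ of finite-dimensional Hopf algebras, induction and coinduction from $B$ to $A$ agree up to a twist. Fischman, Montgomery and Schneider \cite{FMS} computed this twist from the modular functions of $A$ and $B$, and Shimizu \cite{Sh1} extended their result to finite tensor categories. The purpose of this paper is to give a short and self-contained proof of Shimizu's theorem.

We first state it. A finite tensor category $\C$ over a field $k$ has a \emph{modular object} $\alpha_{\C}$ (Definition~\ref{def:alpha}), which plays the role of the modular function and corresponds to the dual of the distinguished invertible object of \cite{ENO}. Let $F: \C \to \D$ be an exact tensor functor between finite tensor categories, with left adjoint $L$ and right adjoint $R$. A \emph{relative modular object} of $F$ is an object $\chi_F \in \D$ such that $R \cong L(- \otimes \chi_F)$.

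\begin{theorem*}[{\cite[Lemma 4.3 and Theorem 4.8]{Sh1}}; Theorem~\ref{thm:main} and Proposition~\ref{prop:exist} below]
The functor $F$ has a relative modular object if and only if it preserves projective objects. In that case,
\[
  \alpha_{\D}^* \otimes F(\alpha_{\C}) \cong \chi_F \cong F(\alpha_{\C}) \otimes \alpha_{\D}^*.
\]
\end{theorem*}

The proof in \cite{Sh1} takes place in categories of right exact functors. It relies on a coend algebra in $\C \boxtimes \C^{\mathrm{rev}}$, on two versions of the fundamental theorem for Hopf bimodules, and on the categorical Radford $S^4$-formula.

The shortest earlier proof that we know of comes from the work of Fuchs, Schaumann and Schweigert \cite{FSS}; see also \cite[Sections 1--3]{Sh2}, and \cite{JY,CHR} for recent work in this framework. There one constructs the Nakayama functor $N$ as a coend, so that $\alpha \cong N(\one)$. A change of variables in coends shows that $N \circ G \cong G^{\mathrm{rra}} \circ N$ for suitable functors $G$ with double right adjoint $G^{\mathrm{rra}}$ \cite[Theorem 3.18]{FSS}. This result is applied to $F$, and then to tensoring on each side, which gives the Radford formula. Finally, $\alpha$ is invertible because the Nakayama functor of a self-injective algebra is an equivalence.

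Our observation is that all of this can be replaced by one property of the single object $\alpha$. Writing $(-)^{\vee}$ for the dual vector space, we have
\begin{equation}
  \label{eq:intro}
  \Hom(P, \alpha) \cong \Hom(\one, P)^{\vee} \qquad (P \text{ projective}),
\end{equation}
and this is little more than a rewriting of the definition of $\alpha$. Now $L$ computes morphisms into $F(\alpha_{\C})$, while $R$ preserves the space of morphisms out of $\one$. Hence, for projective $Q \in \D$,
\begin{align*}
  \Hom(Q, F(\alpha_{\C}) \otimes \chi_F^*)
  & \cong \Hom(L(Q \otimes \chi_F), \alpha_{\C})
  \cong \Hom(\one, R(Q))^{\vee} \\
  & \cong \Hom(\one, Q)^{\vee}
  \cong \Hom(Q, \alpha_{\D}),
\end{align*}
and so $F(\alpha_{\C}) \otimes \chi_F^* \cong \alpha_{\D}$. It remains to see that $\alpha$ is invertible and commutes with invertible objects. Each of these facts follows from \eqref{eq:intro} by a computation of the same length.

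The isomorphism \eqref{eq:intro} is not new. It is the case $M = \one$ of the classical duality $\Hom(P, N(M)) \cong \Hom(M, P)^{\vee}$, and dualities of this kind underlie the theory of modified traces \cite{GKP,SS}. The computation above can be viewed as the part of the argument of \cite{FSS} that survives when one keeps only the value of $N$ at $\one$ and tests it on projective objects. The idea of proving invertibility by counting morphisms between projective objects and other objects goes back to Etingof and Ostrik \cite{EO}; see also \cite[\S6.4]{EGNO}. What we add is a proof in which \eqref{eq:intro} does all the work. No result of the papers just mentioned is assumed.

The paper is organized as follows. Section~\ref{sec:prelim} fixes conventions and proves two standard lemmas on projective objects. In Section~\ref{sec:mod}, we derive \eqref{eq:intro} from the definition given in \cite{Sh1} and deduce the two properties of $\alpha$. In Section~\ref{sec:rel}, we prove the formula for $\chi_F$. We then use \eqref{eq:intro} once more to show that the various forms of its hypothesis listed in \cite{Sh1} are equivalent.

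\section{Preliminaries}
\label{sec:prelim}

\subsection{Finite abelian categories}

The field $k$ is arbitrary, and all functors are $k$-linear. For a finite-dimensional algebra $A$, let $\rmod{A}$ be the category of finite-dimensional right $A$-modules. A \emph{finite abelian category} is a $k$-linear category $\M$ equivalent to some $\rmod{A}$. We write $\Proj(\M)$ for its full subcategory of projective objects. For $W \in \rmod{k}$ and $M \in \M$, the object $W \bullet M$ is defined by $\Hom(W \bullet M, -) \cong \Hom_k(W, \Hom(M, -))$.

\begin{lemma}
  \label{lem:yoneda}
  Let $\M$ be a finite abelian category, and put $\mathcal{P} = \Proj(\M)$.
  \begin{enumerate}
  \item[(a)] The assignment $X \mapsto \Hom(-, X)|_{\mathcal{P}}$ is an equivalence from $\M$ to the category of functors $\mathcal{P}^{\mathrm{op}} \to \rmod{k}$.
  \item[(b)] For right exact functors $S, T: \M \to \M$, every natural transformation $S|_{\mathcal{P}} \to T|_{\mathcal{P}}$ extends uniquely to a natural transformation $S \to T$.
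  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $\M = \rmod{A}$. For a functor $H: \mathcal{P}^{\mathrm{op}} \to \rmod{k}$, the space $H(A)$ is a right module over $\Hom_A(A, A) = A$. The natural map
  \[
    H(P) \to \Hom_A(\Hom_A(A, P), H(A)) = \Hom_A(P, H(A))
  \]
  is bijective for $P = A$, and hence for every direct summand $P$ of $A^{\oplus n}$. Thus $H \mapsto H(A)$ is a quasi-inverse.

  (b) For a projective presentation $P_1 \to P_0 \to X \to 0$, the component at $X$ must be the map induced on cokernels. Since morphisms lift to presentations, this map is independent of the presentation and natural in $X$.
\end{proof}

We will also use the fact that a left adjoint $L$ of an exact functor $F$ preserves projective objects, which holds because $\Hom(L(P), -) \cong \Hom(P, F(-))$.

\subsection{Finite tensor categories}

As in \cite{Sh1}, a \emph{finite tensor category} is a finite abelian category $\C$ with a rigid monoidal structure whose tensor product is $k$-bilinear. Nothing is assumed about the endomorphisms of the unit object $\one$. The left and right duals $X^*$ and ${}^*X$ give mutually quasi-inverse anti-equivalences of $\C$, and there are natural isomorphisms
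\begin{equation}
  \label{eq:dual}
  \begin{aligned}
  \Hom(X \otimes Y, Z) & \cong \Hom(X, Z \otimes Y^*), \\
  \Hom(X^* \otimes Y, Z) & \cong \Hom(Y, X \otimes Z).
  \end{aligned}
\end{equation}
Thus tensoring with an object, on either side, has both adjoints and is exact. Reversing the tensor product gives a finite tensor category $\C^{\mathrm{rev}}$, in which left and right duals are interchanged.

An object $g$ is \emph{invertible} if $g \otimes h \cong \one \cong h' \otimes g$ for some $h$ and $h'$. Then $h \cong h'$, and we denote this object by $g^{-1}$. An adjoint of the equivalence $g \otimes (-)$ is a quasi-inverse, so $g^* \cong g^{-1} \cong {}^*g$.

\begin{lemma}[{\it cf}. \cite{EO}]
  \label{lem:proj}
  If $P \in \C$ is projective and $X \in \C$ is arbitrary, then $P \otimes X$, $X \otimes P$, $P^*$ and ${}^*P$ are projective.
\end{lemma}

\begin{proof}
  By \eqref{eq:dual}, the functors $(-) \otimes X$ and $X \otimes (-)$ have exact right adjoints. This settles the first two objects. By the zig-zag equations, $P^*$ is a direct summand of $P^* \otimes P \otimes P^*$, and ${}^*P$ is a direct summand of ${}^*P \otimes P \otimes {}^*P$.
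\end{proof}

\section{Modular object}
\label{sec:mod}

\subsection{The modular object and projective objects}

Let $\C$ be a finite tensor category, and consider the right exact endofunctor $J = \Hom(-, \one)^{\vee} \bullet \one$ of $\C$. In \cite[Definition 3.10]{Sh1}, the modular object is the value at $J$ of a left adjoint of the functor $X \mapsto (-) \otimes X$ from $\C$ to its category of right exact endofunctors. Spelled out, the definition reads as follows.

\begin{definition}
  \label{def:alpha}
  The \emph{modular object} $\alpha_{\C}$ is the object of $\C$ representing the functor $X \mapsto \Nat(J, (-) \otimes X)$.
\end{definition}

\begin{lemma}
  \label{lem:key}
  The modular object exists, and there is a natural isomorphism
  \begin{equation}
    \label{eq:key}
    \Hom(P, \alpha_{\C}) \cong \Hom(\one, P)^{\vee} \qquad (P \in \Proj(\C)).
  \end{equation}
\end{lemma}

\begin{proof}
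  By Lemma~\ref{lem:yoneda}(a), some object $\alpha$ satisfies \eqref{eq:key}. We check that it represents the required functor. By Lemma~\ref{lem:proj}, $P \mapsto {}^*P$ is an anti-equivalence of $\Proj(\C)$. Hence, by Lemma~\ref{lem:yoneda}(b), a natural transformation $J \to (-) \otimes X$ amounts to a family of morphisms $J({}^*P) \to {}^*P \otimes X$ natural in $P \in \Proj(\C)$. By the definition of $\bullet$, this is a natural family of linear maps
  \[
    \Hom({}^*P, \one)^{\vee} \to \Hom(\one, {}^*P \otimes X).
  \]
  By \eqref{eq:dual}, the source is $\Hom(\one, P)^{\vee} \cong \Hom(P, \alpha)$ and the target is $\Hom(P, X)$. By Lemma~\ref{lem:yoneda}(a), such a family amounts to a morphism $\alpha \to X$. Each step is natural in $X$.
\end{proof}

From now on we use only \eqref{eq:key}. It determines $\alpha_{\C}$ and does not involve the tensor product, so $\alpha_{\C^{\mathrm{rev}}} \cong \alpha_{\C}$.

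\subsection{Invertibility}

The next proposition is known \cite[Proposition 3.12 and Corollary 3.14]{Sh1}, but \eqref{eq:key} gives a direct proof.

\begin{proposition}
  \label{prop:inv}
  The object $\alpha = \alpha_{\C}$ is invertible, and $g \otimes \alpha \cong \alpha \otimes g$ for every invertible object $g \in \C$.
\end{proposition}

\begin{proof}
  Let $P$ be projective. Then so are $P \otimes \alpha$ and $P^*$. Using \eqref{eq:dual} and \eqref{eq:key} alternately, we obtain natural isomorphisms
  \begin{align*}
    \Hom(P, \alpha \otimes \alpha^*)
    & \cong \Hom(P \otimes \alpha, \alpha)
    \cong \Hom(\one, P \otimes \alpha)^{\vee} \\
    & \cong \Hom(P^*, \alpha)^{\vee}
    \cong \Hom(\one, P^*)
    \cong \Hom(P, \one).
  \end{align*}
  Hence $\alpha \otimes \alpha^* \cong \one$ by Lemma~\ref{lem:yoneda}(a). The same statement for $\C^{\mathrm{rev}}$ is ${}^*\alpha \otimes \alpha \cong \one$. Thus $\alpha$ is invertible.

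  The functor $T = g^{-1} \otimes (-) \otimes g$ is an autoequivalence of $\C$ with $T(\one) \cong \one$. Therefore
  \[
    \Hom(P, g \otimes \alpha \otimes g^{-1})
    \cong \Hom(T(P), \alpha)
    \cong \Hom(\one, T(P))^{\vee}
    \cong \Hom(\one, P)^{\vee}
  \]
  naturally in $P$. By \eqref{eq:key} and Lemma~\ref{lem:yoneda}(a), $g \otimes \alpha \otimes g^{-1} \cong \alpha$.
\end{proof}

\section{The relative modular object}
\label{sec:rel}

In this section, $F: \C \to \D$ is a \emph{tensor functor}, that is, a $k$-linear strong monoidal functor, between finite tensor categories. Such a functor preserves duals and invertible objects. As in \cite{Sh1}, we suppose that $F$ has a left adjoint $L$ and a right adjoint $R$. In particular, $F$ is exact.

\subsection{The formula}

We now prove the main theorem.

\begin{theorem}
  \label{thm:main}
  Let $\chi \in \D$ be any object such that $R \cong L(- \otimes \chi)$. Then
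  \[
    \alpha_{\D}^* \otimes F(\alpha_{\C}) \cong \chi \cong F(\alpha_{\C}) \otimes \alpha_{\D}^*.
  \]
  In particular, $\chi$ is invertible and unique up to isomorphism.
\end{theorem}

\begin{proof}
  Let $Q \in \D$ be projective. Then $Q \otimes \chi$ is projective, and so is $L(Q \otimes \chi)$ because $F$ is exact. Naturally in $Q$, we have
  \begin{align*}
    \Hom_{\D}(Q, F(\alpha_{\C}) \otimes \chi^*)
    & \cong \Hom_{\C}(L(Q \otimes \chi), \alpha_{\C})
    && \text{(by \eqref{eq:dual} and $L \dashv F$)} \\
    & \cong \Hom_{\C}(\one, L(Q \otimes \chi))^{\vee}
    && \text{(by \eqref{eq:key} for $\C$)} \\
    & \cong \Hom_{\C}(\one, R(Q))^{\vee}
    && \text{(by hypothesis)} \\
    & \cong \Hom_{\D}(\one, Q)^{\vee}
    && \text{(by $F \dashv R$ and $F(\one) \cong \one$)} \\
    & \cong \Hom_{\D}(Q, \alpha_{\D})
    && \text{(by \eqref{eq:key} for $\D$).}
  \end{align*}
  Hence $F(\alpha_{\C}) \otimes \chi^* \cong \alpha_{\D}$ by Lemma~\ref{lem:yoneda}(a). By Proposition~\ref{prop:inv}, $F(\alpha_{\C})$ and $\alpha_{\D}$ are invertible and commute up to isomorphism. Thus $\chi^* \cong F(\alpha_{\C})^{-1} \otimes \alpha_{\D}$, and taking right duals gives
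  \[
    \chi \cong \alpha_{\D}^{-1} \otimes F(\alpha_{\C}) \cong F(\alpha_{\C}) \otimes \alpha_{\D}^{-1}. \qedhere
  \]
\end{proof}

\subsection{Existence}

Theorem~\ref{thm:main} is the whole of \cite[Theorem 4.8]{Sh1}, since condition (3) below is the one that defines $\chi_F$. In \cite[Lemma 4.3]{Sh1}, five other conditions are shown to be equivalent to it by means of module categories. For completeness, we show that this also follows from \eqref{eq:key}.

\begin{proposition}
  \label{prop:exist}
  The following conditions on $F$ are equivalent:
  \begin{enumerate}
  \item $L$ has a left adjoint.
  \item $R$ has a right adjoint.
  \item $R \cong L(- \otimes \chi)$ for some $\chi \in \D$.
  \item $L$ is exact.
  \item $R$ is exact.
  \item $F$ preserves projective objects.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume (3). Then $F(-) \otimes \chi^*$ is right adjoint to $R$. Since $\chi$ is invertible by Theorem~\ref{thm:main}, we have $L \cong R(- \otimes \chi^*)$, so $F(-) \otimes \chi$ is left adjoint to $L$. Thus (3) implies (1) and (2).

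  A functor with both adjoints is exact, so (1) implies (4) and (2) implies (5). Condition (5) implies (6) because $F \dashv R$. Dually, (4) implies that $F$ preserves injective objects. This gives (6), because $F$ preserves duals and duality interchanges projective and injective objects.

  Finally, assume (6). In any finite tensor category, if $P$ is projective and $X$ is arbitrary, then ${}^*P \otimes X$ is projective. So \eqref{eq:dual} and \eqref{eq:key} give natural isomorphisms
  \begin{equation}
    \label{eq:serre}
    \Hom(P, X)^{\vee}
    \cong \Hom(\one, {}^*P \otimes X)^{\vee}
    \cong \Hom({}^*P \otimes X, \alpha)
    \cong \Hom(X, {}^{**}P \otimes \alpha).
  \end{equation}
  Put $\chi = \alpha_{\D}^{-1} \otimes F(\alpha_{\C})$, so that $F(\alpha_{\C}) \otimes \chi^* \cong \alpha_{\D}$. Naturally in $P \in \Proj(\C)$ and $V \in \D$, we have
  \begin{align*}
    \Hom_{\C}(P, L(V \otimes \chi))^{\vee}
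    & \cong \Hom_{\C}(L(V \otimes \chi), {}^{**}P \otimes \alpha_{\C})
    && \text{(by \eqref{eq:serre})} \\
    & \cong \Hom_{\D}(V, {}^{**}F(P) \otimes F(\alpha_{\C}) \otimes \chi^*)
    && \text{(by adjunction)} \\
    & \cong \Hom_{\D}(V, {}^{**}F(P) \otimes \alpha_{\D}) \\
    & \cong \Hom_{\D}(F(P), V)^{\vee}
    && \text{(by (6) and \eqref{eq:serre})} \\
    & \cong \Hom_{\C}(P, R(V))^{\vee}.
  \end{align*}
  By Lemma~\ref{lem:yoneda}(a), $L(V \otimes \chi) \cong R(V)$ naturally in $V$. This is (3).
\end{proof}

\begin{remark}
  We indicate how the result of \cite{FMS} is recovered, following \cite[Remark 4.9]{Sh1}. For a finite-dimensional Hopf algebra $H$, the space $\Hom_H(k, H)$ is the line of right integrals, on which $H$ acts from the left through the modular function $\alpha_H$. So \eqref{eq:key} with $P = H$ shows that the modular object of $\rmod{H}$ is the one-dimensional module given by $\alpha_H$.

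  Now let $B$ be a Hopf subalgebra of a finite-dimensional Hopf algebra $A$. By the Nichols--Zoeller theorem \cite{NZ}, $A$ is a free $B$-module, so the restriction functor $\rmod{A} \to \rmod{B}$ satisfies (6). Applying Proposition~\ref{prop:exist} and Theorem~\ref{thm:main} to the reversed categories, we get
  \[
    \Hom_B(A, X) \cong (\chi \otimes X) \otimes_B A
  \]
  naturally in $X \in \rmod{B}$, where $\chi$ is the character $b \mapsto \alpha_A(b_{(1)}) \alpha_B(S(b_{(2)}))$. The module $\chi \otimes X$ is $X$ twisted by the automorphism $\beta(b) = \chi(b_{(1)}) b_{(2)}$. Taking $X = B$ gives an isomorphism $A \cong {}_{\beta}\Hom_B(A, B)$ of $B$-$A$-bimodules, which is \cite[Theorem 1.7]{FMS}.
\end{remark}

\end{document}
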